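# A short proof of near-linear dynamics for periodic KdV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdoğan, Tzirakis and Zharnitsky proved that high-frequency solutions of the periodic KdV equation stay close to the linear flow for long times. We give a short proof based on two pointwise identities and Zygmund's $L^4$ inequality. It also gives a stronger result: for mean-zero data bounded in $L^2$, the error is $O\big((1+|t|)\|v_0\|_{H^{-1}}\big)$ at all times, and this rate is attained.

## 1. Introduction

Consider real solutions of

$$v_t+v_{xxx}=6vv_x,\qquad v(0)=v_0,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z, \tag{1}$$

with mean zero. Write $L=-\partial_x^3$ and $\|f\|_{H^s}^2=\sum_{k\ne0}|k|^{2s}|\hat f(k)|^2$. The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 2.1]). *Suppose that $\|v_0\|_{H^1}\le C\varepsilon^{-1}$ and $\|v_0\|_{H^{-1/2}}\le C\varepsilon^{1/2}$, with $\varepsilon$ sufficiently small. Then, for every $\gamma>0$ and $|t|\lesssim\varepsilon^{-1/2+\gamma}$,*

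$$\|v(t)-e^{tL}v_0\|_{L^2}\lesssim_{C,\gamma}(1+|t|)\,\varepsilon^{1/2-\gamma}.$$

### Previous proofs

The proof in [1] uses two canonical transformations and inductive estimates for iterated Poisson brackets.

The simplest earlier proof I know is by the same authors [2]. For $\|v_0\|_{L^2}=1$ and $\|v_0\|_{H^{-1/2}}=\eta\ll1$, it bounds the error by $C_\gamma(\eta^2+|t|\eta^{1-\gamma})$, with no $H^1$ hypothesis. Following Babin, Ilyin and Titi [3], it differentiates by parts twice on the Fourier side and separates the resonant terms. It then proves five multilinear estimates, two of them quadrilinear, and closes a bootstrap in $H^{-1/2}$.

Related results compare KdV with linear flows in stronger norms. They use Bourgain spaces [4] or asymptotics of Birkhoff coordinates [5].

### What is new

**Theorem 1.** *For each $M$ there is $C_M$ such that, if $v_0$ is real, has mean zero and satisfies $\|v_0\|_{L^2}\le M$, then*

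$$\|v(t)-e^{tL}v_0\|_{L^2}\le C_M\,(1+|t|)\,\|v_0\|_{H^{-1}}\qquad\text{for all }t\in\mathbb R .$$

Under the hypotheses of Theorem A,

$$\|v_0\|_{L^2}\le\|v_0\|_{H^1}^{1/3}\|v_0\|_{H^{-1/2}}^{2/3}\le C,\qquad \|v_0\|_{H^{-1}}\le\|v_0\|_{H^{-1/2}}\le C\varepsilon^{1/2}.$$

So **Theorem 1 implies Theorem A, with $\gamma=0$ and no restriction on $t$.** For data of unit size at frequencies comparable to $N$, it gives near-linear behaviour for $|t|\ll N$, whereas [1, 2] reach $|t|\lesssim N^{1/2-\gamma}$. The time scale $N$ is optimal (Section 3).

The main contribution is the proof. If $w$ is the mean-zero primitive of $v$, then $v-w^2$ solves the linear equation with a source that is essentially $wv^2$. It therefore suffices to show that $w$ is small and $v$ is bounded in $L^4_{t,x}$. The key observation is that $w$ is very close to the Miura variable $r$. The $L^2$ norm of $r$ is conserved, and its nonlinearity is small in $L^2$ at each fixed time. This replaces the second normal form, the resonance analysis and all the weighted multilinear sums of [1, 2]. Unlike those papers, we use the Miura map, which is special to KdV.

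The ingredients are classical, and we prove the forms we need.

- The substitution $v-w^2$ is the first normal form of [1, 3] written in physical space; compare [6].
- The $L^4$ argument is Zygmund's [7], and was used for KdV by Bourgain [8].
- The Miura map and the conservation of eigenvalues come from [9, 10]. For the inversion of the periodic Miura map by the ground state, see [11].

### Facts taken as known

We quote two qualitative facts.

**(F1)** Smooth data give unique global smooth solutions of (1), and the time-$t$ solution map extends continuously to $L^2(\mathbb T)$ [8]. We take no estimate from this theory. The mean and the $L^2$ norm are conserved, as integration by parts shows.

**(F2)** For smooth real $V$, the lowest eigenvalue of $-\partial_x^2+V$ on $\mathbb T$ is simple and has a strictly positive eigenfunction [12]. By the implicit function theorem, the eigenvalue and the normalized eigenfunction then depend smoothly on any smooth parameter in $V$.

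## 2. Proof of Theorem 1

We write $\int f$ for the average over $\mathbb T$ and $\|f\|_p$ for the corresponding norms. The letter $I$ denotes a time interval $[t_0,t_1]$ of length at most $1$, and $\|f\|_{p,I}$ is the norm in $L^p(I\times\mathbb T)$. Implicit constants depend only on $M$. Put

$$\delta=\|v_0\|_{H^{-1}},\qquad D=\partial_t+\partial_x^3 .$$

By Fourier truncation and (F1), we may assume that $v$ is smooth. By the symmetry $(t,x)\mapsto(-t,-x)$, we may take $t\ge0$. We may also assume that $\delta\le1/(4\pi)$ and that $\delta$ is small in terms of $M$, because the error never exceeds $2M$.

The product rule gives

$$D(f^2)=2f\,Df+6f_xf_{xx}. \tag{2}$$

A smooth real function $f$ of mean zero vanishes somewhere. Integrating $f_x$ and $(f^2)_x$ from that point along both arcs gives

$$\|f\|_\infty\le\pi\|f_x\|_1,\qquad \|f\|_\infty^2\le2\pi\|f\|_2\|f_x\|_2. \tag{3}$$

### Step 1. The linear estimate

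**Lemma 2.** *For smooth $f$,*

$$\|f\|_{4,I}\lesssim\|f(t_0)\|_2+\|Df\|_{2,I}, \tag{4}$$

$$\|e^{-t_1L}f(t_1)-e^{-t_0L}f(t_0)\|_2\lesssim\|Df\|_{4/3,I}. \tag{5}$$

*Proof.* For $g=\sum_k g_ke^{ikx}$ we have

$$(e^{tL}g)^2=\sum_{j,k}g_jg_k\,e^{i(j+k)x+i(j^3+k^3)t}.$$

The terms with $j+k=0$ add up to a constant of modulus at most $\|g\|_2^2$. If $j+k\neq0$, the pair $(j+k,\,j^3+k^3)$ determines $jk$, and hence $\{j,k\}$. By Parseval's identity in $(t,x)$, the average of $|e^{tL}g|^4$ over $\mathbb T^2$ is therefore at most $3\|g\|_2^4$. Thus $\|e^{tL}g\|_{4,I}\lesssim\|g\|_2$.

Duhamel's formula and Minkowski's inequality now give (4). The left side of (5) is the norm of $\int_Ie^{-tL}Df\,dt$. Its inner product with $g$ has modulus at most $\|Df\|_{4/3,I}\|e^{tL}g\|_{4,I}$, which gives (5). ∎

### Step 2. The primitive stays small

Let $w$ be the mean-zero primitive of $v$ in $x$, so that $\|w(0)\|_2=\delta$.

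**Lemma 3.** *For all $t$ and all $I$,*

$$\|w(t)\|_\infty^2\lesssim\delta,\qquad \|w\|_{4,I}\lesssim\delta .$$

*Proof.* Let $\lambda(t)$ be the lowest eigenvalue of $-\partial_x^2+v(t)$, with eigenfunction $\psi>0$ and $\|\psi\|_2=1$. Set $r=\psi_x/\psi$ and $q=r^2+\lambda$. The eigenvalue equation says that

$$v=r_x+q .$$

The function $r=(\log\psi)_x$ has mean zero, and averaging the last equation gives $\|r\|_2^2=-\lambda$.

*The equation for $r$.* By (2) and $q_x=2rr_x$,

$$Dv=(\partial_x+2r)Dr+6r_xr_{xx}+\lambda',\qquad vv_x=(\partial_x+2r)(qr_x)+r_xr_{xx}.$$

So, with $E=Dr-6qr_x$, equation (1) becomes

$$(\partial_x+2r)E=-\lambda'. \tag{6}$$

Equivalently, $(\psi^2E)_x=-\lambda'\psi^2$. Averaging gives $\lambda'=0$, so $\psi^2E$ does not depend on $x$. But $E$ has mean zero, because $r$ has mean zero and $qr_x$ is an $x$-derivative. Hence $E=0$. We have shown that

$$Dr=6qr_x,\qquad \|r(t)\|_2^2=-\lambda\ \text{ is constant.} \tag{7}$$

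*The size of $r$.* At $t=0$ put $y=\|\psi_x\|_2$. Applying (3) to $\psi-\int\psi$ gives $\|\psi\|_\infty\le1+\pi y$. Since $\delta\le1/(4\pi)$,

$$\lambda=\int(\psi_x^2+v\psi^2)=y^2-2\int w\psi\psi_x\ \ge\ y^2-2\delta y(1+\pi y)\ \ge\ \tfrac12y^2-2\delta y\ \ge\ -2\delta^2 .$$

Thus $\|r\|_2\le\sqrt2\,\delta$ at all times. Also $\|r_x\|_2\le\|v\|_2\le M$, because $r_x$ is orthogonal to $q$. Since $|q|\le\|r\|_\infty^2$, (3) and (7) give

$$\|r\|_\infty^2\lesssim\delta,\qquad \|Dr\|_2\le6\|r\|_\infty^2\|r_x\|_2\lesssim\delta .$$

By (4), $\|r\|_{4,I}\lesssim\delta$.

Finally, $w-r$ has mean zero and derivative $q$. So (3) gives

$$\|w-r\|_\infty\le\pi\|q\|_1\le4\pi\delta^2, \tag{8}$$

and both bounds pass from $r$ to $w$. ∎

### Step 3. Conclusion

Let $m=\int v^2$ and $z=v-w^2$. Integrating (1) in $x$ gives $Dw=3(v^2-m)$. By (2), $D(w^2)=6w(v^2-m)+6vv_x$. Therefore

$$Dz=-6w\,(v^2-m). \tag{9}$$

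Subtracting the mean does not increase the $L^2$ norm, so $\|v^2-m\|_{2,I}\le\|v\|_{4,I}^2$. Hölder's inequality and Lemma 3 give

$$\|v-z\|_\infty\lesssim\delta,\qquad \|Dz\|_{2,I}\lesssim\delta^{1/2}\|v\|_{4,I}^2,\qquad \|Dz\|_{4/3,I}\lesssim\delta\,\|v\|_{4,I}^2. \tag{10}$$

Apply (4) to $z$, using $\|v(t_0)\|_2\le M$ and the first two bounds in (10). For some $K=K(M)$ and every $I$,

$$\|v\|_{4,I}\le K\big(1+\delta^{1/2}\|v\|_{4,I}^2\big).$$

We may assume that $4K^2\delta^{1/2}<1$. The inequality then excludes the value $\|v\|_{4,I}=2K$. This norm is continuous in $t_1$ and vanishes at $t_1=t_0$, so $\|v\|_{4,I}<2K$ for every $I$.

The third bound in (10) now reads $\|Dz\|_{4/3,I}\lesssim\delta$. Split $[0,t]$ into at most $1+t$ intervals of length at most $1$, and apply (5) on each. This gives

$$\|z(t)-e^{tL}z(0)\|_2\lesssim(1+t)\,\delta .$$

By the first bound in (10), we may replace $z$ by $v$. This proves Theorem 1, and with it Theorem A. ∎

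## 3. Two complements

Neither of the following is needed for the proof above.

### The rate is attained

**Proposition 4.** *There is $c>0$ such that, for $N\in\mathbb N$, $v_0=2\cos Nx$ and $1\le t\le cN$,*

$$\|v(t)-e^{tL}v_0\|_2\ge t\,\|v_0\|_{H^{-1}} .$$

*Proof.* Here $m=2$ and $\delta=\sqrt2/N$. Put $\theta=Nx+N^3t$ and $u=e^{tL}v_0=2\cos\theta$. Theorem 1 gives $\|v-u\|_2\lesssim(1+t)/N$ for $t\ge0$.

By uniqueness, $v$ has period $2\pi/N$. For functions of this period, the first inequality in (3) gains a factor $1/N$. Hence

$$\|w\|_\infty\lesssim\frac1N,\qquad \Big\|w-\frac2N\sin\theta\Big\|_\infty\lesssim\frac{1+t}{N^2},\qquad \|v^2-u^2\|_1\lesssim\frac{1+t}{N}.$$

Since $D\sin\theta=0$ and $u^2-m=2\cos2\theta$, equation (9) gives

$$\frac{d}{dt}\int z\sin\theta=-\frac{24}{N}\int\sin^2\theta\cos2\theta+O\Big(\frac{1+t}{N^2}\Big)=\frac6N+O\Big(\frac{1+t}{N^2}\Big).$$

Integrate in time, using $\int u\sin\theta=0$ and $z=v+O(N^{-2})$. We obtain

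$$\int(v-u)\sin\theta=\frac{6t}{N}+O\Big(\frac{(1+t)^2}{N^2}\Big).$$

For $1\le t\le cN$ with $c$ small, this is at least $3t/N\ge t\delta$. ∎

### The hypotheses persist

Theorem 2.2 of [1] restates Theorem A in weighted Fourier variables. It adds that the two bounds on the data persist, with $C$ replaced by $2C$, on the time interval considered. For small $\varepsilon$, the next proposition gives this at all times. Global bounds in negative Sobolev norms are known [13]. We include a proof using Gardner's variant of the Miura map [14].

**Proposition 5.** *If $v_0\in H^1$, $\|v_0\|_2\le M$ and $\delta\le1/40$, then for all $t$,*

$$\|v(t)\|_{H^1}\le\|v_0\|_{H^1}+2\pi M^2,\qquad \|v(t)\|_{H^{-1/2}}\le\tfrac53\|v_0\|_{H^{-1/2}} .$$

*Proof.* By (F1) and lower semicontinuity of the norms, we may assume that $v$ is smooth. The quantity $\|v_x\|_2^2+2\int v^3$, twice the Hamiltonian, is conserved. By (3), $|\int v^3|\le\pi M^2\|v_x\|_2$. Hence

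$$\|v(t)\|_{H^1}^2-\|v_0\|_{H^1}^2\le2\pi M^2\big(\|v(t)\|_{H^1}+\|v_0\|_{H^1}\big),$$

which gives the first bound.

For $\kappa\ge0$, let $R_\kappa$ be the Fourier multiplier with symbol $(ik+2\kappa)^{-1}$ for $k\ne0$ and symbol $0$ at $k=0$. Since $\sum_{k\ne0}k^{-2}<4$, we have $\|R_\kappa f\|_2\le2\|f\|_1$. By the proof of Lemma 3, at all times

$$\|R_\kappa v\|_2\le\|w\|_2\le\sqrt2\,\delta+4\pi\delta^2\le\tfrac1{16}.$$

So $h\mapsto R_\kappa(v-h^2)$ is a contraction of the real ball $\|h\|_2\le\frac18$ into its interior. Its fixed point $h$ is smooth in $(t,x)$, by the implicit function theorem and the fixed point equation. Moreover $\|h-R_\kappa v\|_2\le2\|h\|_2^2\le\frac14\|h\|_2$, so

$$\tfrac34\|h\|_2\le\|R_\kappa v\|_2\le\tfrac54\|h\|_2. \tag{11}$$

Now redefine $r=h+\kappa$ and $\lambda=-\kappa^2-\|h\|_2^2$. Then $v=r_x+r^2+\lambda$ again, so (6) holds, and $E$ again has mean zero. Applying $R_\kappa$ to (6) gives $E=-2R_\kappa(hE)$, whence $\|E\|_2\le\frac12\|E\|_2$. Thus $E=0$ and $\lambda'=0$, so $\|h\|_2$ is constant.

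By (11), $\|R_\kappa v(t)\|_2\le\frac53\|R_\kappa v_0\|_2$. Square this and integrate in $\kappa$, using

$$\int_0^\infty\|R_\kappa f\|_2^2\,d\kappa=\frac\pi4\|f\|_{H^{-1/2}}^2 .$$

This gives the second bound. ∎
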